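\documentclass[leqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{Cor*}{Corollary}
\newtheorem*{Ques*}{Question}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Bm}{\mathbf{B}_-}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\BK}{\overline{\mathscr{BK}}}
\newcommand{\Ddiv}{\Delta_{\mathrm{div}}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
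\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\CH}{CH}

\title[Base loci of pseudo-effective classes]{Base loci of pseudo-effective classes on hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denisi and R\'ios Ortiz described the asymptotic base loci of big divisors on projective hyper-K\"ahler manifolds. We extend their description to all pseudo-effective $(1,1)$-classes on all compact hyper-K\"ahler manifolds. We then answer in the negative their question whether the restricted base locus is always Zariski closed. A deformation class with $b_2\geq5$ contains a counterexample if and only if it contains a flop. In that case Zariski dense restricted base loci occur in every Picard number from $2$ to $b_2-2$. This applies to all known deformation classes of dimension at least four. In Picard number two, apart from finitely many Picard lattices in each such class, the restricted base locus is closed if the positive part is nef on a birational model, and is Zariski dense otherwise.
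\end{abstract}

\maketitle

\section*{Introduction}

By a hyper-K\"ahler (HK) manifold we mean a compact K\"ahler manifold $X$ which is simply connected and whose holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. We write $2n$ for its dimension and $q$ for the Beauville--Bogomolov--Fujiki form on $H^2(X,\Z)$. The known examples are of type $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, OG6 or OG10.

Two subsets of $X$ measure the positivity of a pseudo-effective class $\alpha\in H^{1,1}(X,\R)$. The restricted base locus $\Bm(\alpha)$ is empty exactly when $\alpha$ is nef, and the augmented base locus $\Bp(\alpha)$ is empty exactly when $\alpha$ is K\"ahler. The second is always Zariski closed. The first is only a countable union of subvarieties, and Lesieutre \cite{Les} showed that it can be Zariski dense on a blow-up of $\mathbf P^3$.

For big divisors on projective manifolds with trivial canonical class, the components of these loci are uniruled, by Takayama \cite{Tak} and Boucksom--Broustet--Pacienza \cite{BBP}. The first main theorem of Denisi and R\'ios Ortiz \cite{DRO} says much more for a \emph{big divisor} $D$ on a \emph{projective} HK manifold. The components are algebraically coisotropic, and they are detected by the divisorial Zariski decomposition $D=P(D)+N(D)$ and by rational curves on birational models. Their proof uses the termination of a minimal model program for $P(D)$, which can fail when $D$ is not big. They ask whether $\Bm(D)$ is nevertheless Zariski closed for every pseudo-effective $D$ \cite[Question 1]{DRO}. They check that it is on a fourfold of Hassett and Tschinkel \cite{HT}, where an infinite sequence of flops involves only three surfaces.

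Our first result removes both hypotheses. A \emph{model} of $X$ is an HK manifold $X'$ with a bimeromorphic map $X\dra X'$. A \emph{component} of $\Bm(\alpha)$ is a maximal irreducible subvariety contained in it. We say that a subvariety $V\subset X$ is \emph{covered by extremal rational curves $C$ on a model} if there is a model $f\colon X\dra X'$ with $V\not\subset\Ind(f)$, such that the strict transform of $V$ is covered by rational curves $C$ orthogonal to one facet of the K\"ahler cone of $X'$.

\begin{maintheorem}\label{A}
Let $X$ be an HK manifold, projective or not, and let $\alpha\in H^{1,1}(X,\R)$ be pseudo-effective.
\begin{enumerate}
\item $\Bm(\alpha)$ is the union of at most countably many components. Each of them is algebraically coisotropic with rationally connected leaves, and so has dimension at least $n$. If $\alpha$ is big, the same holds for the components of $\Bp(\alpha)$.
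\item The divisorial components of $\Bm(\alpha)$ are those of $N(\alpha)$. Each other component is covered by extremal rational curves $C$ on a model, with $P(\alpha)\cdot C<0$.
\item If $\alpha$ is big, the divisorial components of $\Bp(\alpha)$ are the prime divisors $q$-orthogonal to $P(\alpha)$. Each other component is covered by extremal rational curves $C$ on a model, with $P(\alpha)\cdot C\leq0$.
\item $\Bm(\alpha)$ is Zariski closed if $P(\alpha)$ is nef on some model. When $b_2(X)\geq5$, such a model exists except possibly if $X$ is projective and $P(\alpha)$ spans an irrational isotropic ray of $N^1(X)_\R$.
\end{enumerate}
\end{maintheorem}

The main result of the paper is that infinitely many components do occur. It answers the question of Denisi and R\'ios Ortiz in each deformation class with $b_2\geq5$.

\begin{maintheorem}\label{B}
For a deformation class of HK manifolds with $b_2\geq5$, the following are equivalent.
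\begin{enumerate}
\item $\Bm(\alpha)$ is Zariski closed for every pseudo-effective class $\alpha$ on every member.
\item Every bimeromorphic map between members is an isomorphism.
\end{enumerate}
If they fail, then for every $2\leq\rho\leq b_2-2$ there are a projective member $X$ of Picard number $\rho$ and an $\R$-divisor $D\in\overline{\mathrm{Mov}(X)}$ such that $\Bm(D)$ is a Zariski dense union of countably many subvarieties of codimension at least two.
\end{maintheorem}

\begin{Cor*}
Such divisors exist in the deformation classes $\mathrm{K3}^{[n]}$ and $\mathrm{Kum}_n$ for all $n\geq2$, in $\mathrm{OG6}$ and in $\mathrm{OG10}$, for every Picard number $2\leq\rho\leq b_2-2$.
\end{Cor*}

The range of $\rho$ is optimal, and by Theorem \ref{A} the divisor $D$ cannot be rational. In Picard number two we obtain a dichotomy, which shows that the behaviour of the Hassett--Tschinkel fourfold is confined to finitely many lattices.

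\begin{maintheorem}\label{C}
For each deformation class with $b_2\geq5$ there is a number $d_0$ with the following property. Let $X$ be a projective member with $\rho(X)=2$ and $|\disc\Pic(X)|\geq d_0$, and let $D$ be a pseudo-effective $\R$-divisor on $X$. If $P(D)$ is nef on some model, then $\Bm(D)$ is Zariski closed. Otherwise $\Bm(D)$ is Zariski dense and not closed.
\end{maintheorem}

\begin{Rem*}
Theorems \ref{B} and \ref{C} use, at one point, the semiampleness of nef isotropic line bundles (Theorem \ref{SYZ}). For the known deformation classes, and hence for the Corollary, this is a published result. For an arbitrary class it is a recent theorem of Engel and Mauri \cite{EM}, obtained independently in \cite{OAI}; both are preprints.
\end{Rem*}

Theorem \ref{A} rests on existing tools. We replace the minimal model program by wall-crossing, as Amerik, Soldatenkov and Verbitsky do in \cite{ASV}, and we obtain coisotropy by the argument of Wierzba \cite{Wie} and Amerik--Verbitsky \cite{AV15}.

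Theorems \ref{B} and \ref{C} need a new argument, since infinitely many flops need not produce infinitely many subvarieties. Lesieutre follows an explicit orbit of curves. We instead estimate intersection numbers of middle degree along a sequence of flops whose walls are far apart. Each flop destroys a definite proportion of these numbers, and also preserves a definite proportion. If all the flopping loci lay in one hypersurface, the proportion destroyed would be too small. The constants are uniform in the deformation class thanks to the locally trivial deformations of Bakker and Lehn \cite{BL}, combined with ergodicity as in \cite{BL,AV21}. The recursive use of Siu's inequality is inspired by Xie's work on dynamical degrees \cite{Xie}.

\subsection*{Organization of the paper}
\begin{enumerate}
\item Section \ref{S1} collects the results that we quote.
\item Section \ref{S2} describes the base loci and proves Theorem \ref{A}.
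\item Section \ref{S3} gives estimates valid for all flops in a deformation class.
\item Section \ref{S4} proves a criterion for Zariski density, and Theorem \ref{C}.
\item Section \ref{S5} constructs suitable Picard lattices and proves Theorem \ref{B}.
\item Section \ref{S6} proves the Corollary and gives examples coming from cubic fourfolds.
\item Section \ref{S7} answers the second question of \cite{DRO} and says what remains open.
\end{enumerate}

\section{Preliminaries}\label{S1}

\subsection{Base loci of $(1,1)$-classes}
We follow \cite[Section 3]{Bou}. Let $\nu(\alpha,x)$ be the minimal multiplicity of a pseudo-effective class $\alpha$ at $x$. For big $\alpha$ it is the least Lelong number at $x$ of a closed positive current in $\alpha$. In general $\nu(\alpha,x)=\sup_{t>0}\nu(\alpha+t\omega,x)$, for any K\"ahler class $\omega$. As a function of $\alpha$ it is homogeneous, subadditive, lower semicontinuous, and zero on nef classes. We set
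\[
\Bm(\alpha)=\{x : \nu(\alpha,x)>0\}.
\]
This set contains every curve on which $\alpha$ is negative. For big $\alpha$, we write $\Bp(\alpha)$ for the non-K\"ahler locus. It is the singular set of a single K\"ahler current \cite[Theorem 3.17]{Bou}, so that
\begin{equation}\label{plusminus}
\Bp(\alpha)=\Bm(\alpha-\varepsilon\omega)\qquad(0<\varepsilon\ll1).
\end{equation}
For $\R$-divisors on projective manifolds these are the usual loci of \cite{ELMNP}.

A subvariety $V\subset X$ of codimension $c$ is \emph{algebraically coisotropic} \cite{Voi} if $\sigma|_{V_{\rm reg}}$ has a kernel of dimension $c$ and is pulled back by a dominant meromorphic map from $V$ to a variety of dimension $2n-2c$. We call the general fibres of this map the leaves.

\subsection{Divisorial Zariski decomposition}
Let $\mathscr C_X\subset H^{1,1}(X,\R)$ be the positive cone; its elements are big. Let $\BK_X$ be the closure of the union of the K\"ahler cones of all models. By \cite[Section 4]{Bou}, a pseudo-effective class decomposes as $\alpha=P(\alpha)+N(\alpha)$, where $P(\alpha)\in\BK_X$ and $N(\alpha)=\sum_E\nu(\alpha,E)E$. The components of $N(\alpha)$ are uniruled and $q$-orthogonal to $P(\alpha)$. Classes in $\BK_X$ pair non-negatively with prime divisors, and so do two distinct prime divisors. On the big cone, $P$ is continuous and takes values in $\mathscr C_X$.

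\begin{Lem}\label{zariski}
For every pseudo-effective $\alpha$ we have $\Bm(\alpha)=\Supp N(\alpha)\cup\Bm(P(\alpha))$.
\end{Lem}

\begin{proof}
Subadditivity gives one inclusion. For the other, put $\alpha_t=\alpha+t\omega$. Every closed positive current in $\alpha_t$ dominates $N(\alpha_t)$, so
\[
\nu(\alpha,x)\geq\nu(\alpha_t,x)\geq\nu(P(\alpha_t),x)+\operatorname{mult}_xN(\alpha_t).
\]
As $t\to0$, the divisors $N(\alpha_t)$ increase to $N(\alpha)$, and $P(\alpha_t)\to P(\alpha)$. Now use lower semicontinuity.
\end{proof}

\subsection{Models and walls}
A bimeromorphic map $f\colon X\dra X'$ of HK manifolds restricts to an isomorphism $X\setminus\Ind(f)\to X'\setminus\Ind(f^{-1})$, and the two removed sets have codimension at least two. It induces a Hodge isometry on $H^2$ which is a parallel transport operator \cite{Huy99,Huy03}. We always use it to identify the two groups. Closed positive $(1,1)$-currents on $X$ and on $X'$ correspond bijectively, so
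\begin{equation}\label{nuinv}
\nu_X(\alpha,x)=\nu_{X'}(\alpha,f(x))\qquad\text{for $\alpha$ big and }x\notin\Ind(f).
\end{equation}
We regard curve classes as elements of $H^2(X,\Q)$ by means of $q$.

Fix a component of the moduli space of marked HK manifolds, with lattice $\Lambda$ of signature $(3,b_2-3)$. Its monodromy group $\Mon$ has finite index in $O(\Lambda)$, and its period map is surjective. Two of its points with the same period are isomorphic as marked manifolds if their K\"ahler cones meet \cite{Huy99,Ver,Mar11}.

There are sets $\Ddiv\subset\Delta\subset\Lambda$ of primitive vectors of negative square, stable under $\Mon$ and $-1$, with the following properties \cite[Sections 5 and 6]{Mar11}, \cite{Mon,AV15}. Call $z^\perp$ a \emph{wall} of $X$ if $z\in\Delta\cap\Pic(X)$, and a \emph{divisorial wall} if moreover $z\in\Ddiv$.
\begin{itemize}
\item The interior of $\BK_X$ is one of the chambers cut out in $\mathscr C_X$ by the divisorial walls. Monodromy operators preserving the Hodge structure act transitively on these chambers.
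\item The chambers cut out in the interior of $\BK_X$ by all the walls are exactly the K\"ahler cones of the models of $X$.
\end{itemize}
If $b_2\geq5$, then $\Delta$ is a finite union of $\Mon$-orbits \cite[Theorem 3.17]{AV20}. In this case we fix $C_0$ with
\begin{equation}\label{bound}
-C_0\leq q(z)<0\qquad(z\in\Delta).
\end{equation}

The K\"ahler cones of the models, and their facets, are locally finite in $\mathscr C_X$. For $b_2\geq5$ this follows from \eqref{bound}. For $b_2\leq4$, either there is at most one wall, or $X$ is projective with $H^{1,1}(X,\R)=N^1(X)_\R$ and \cite[Corollary 1.1.5]{BCHM} applies.

\begin{Def}
A \emph{flop} is a bimeromorphic map $\varphi\colon X\dra X'$ of HK manifolds whose K\"ahler cones are distinct and have a common facet. Its \emph{class} is the vector $z\in\Delta$ orthogonal to this facet and positive on the K\"ahler cone of $X$.
\end{Def}

If $X$ is projective, a rational class in the interior of the facet is semiample. It gives small contractions $\pi\colon X\to Y$ and $\pi'\colon X'\to Y$ with $\varphi=\pi'^{-1}\circ\pi$, whose exceptional loci are $\Ind(\varphi)$ and $\Ind(\varphi^{-1})$; see \cite[Section 4]{ASV}.

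\begin{Thm}[{\cite[Theorem 1.1]{BL}}]\label{BLthm}
In this situation the base $S$ of the universal locally trivial deformation $\mathscr Y\to S$ of $Y$ is smooth. It is isomorphic to the locus in $\mathrm{Def}(X)$ where $z$ stays of type $(1,1)$, and $\pi$ extends to a morphism $\mathscr X\to\mathscr Y$ from the universal family over that locus.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.1]{EM}, \cite{OAI}}]\label{SYZ}
A nef line bundle of square zero on an HK manifold is semiample.
\end{Thm}

For the known deformation classes see \cite{BM,Mar14,Yos,Mat17,MR,MO}. If $X$ is projective and the line bundle is non-trivial, the associated fibration is Lagrangian and its general fibre is an abelian variety of dimension $n$ \cite{Mat99}.

\subsection{Intersection inequalities}
On a projective manifold of dimension $2n$, write $A\leq B$ if $B-A$ is pseudo-effective. Such an inequality may be intersected with any $2n-1$ nef classes. Let $A,B,M$ be nef $\R$-divisors, with $A^{2n-1}B>0$ in the first inequality below. Then
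\begin{gather}
A\geq\frac{A^{2n}}{2n\,A^{2n-1}B}\,B,\label{siu}\\
(A^nB^n)\,M^{2n}\leq\binom{2n}{n}(A^nM^n)(M^nB^n).\label{rkt}
\end{gather}
The first is Siu's inequality \cite[Theorem 2.2.15]{Laz}. The second is the reverse Khovanskii--Teissier inequality \cite{LX}, \cite[Theorem 1.1]{JL}. We also use Fujiki's relation $x^{2n}=c_Xq(x)^n$ on an HK manifold.

\section{Characterization of the Base Loci}\label{S2}

\subsection{The locus of one flop}

\begin{Lem}\label{oneflop}
Let $\varphi\colon X\dra X'$ be a flop of class $z$, and let $p\colon G\to X$, $p'\colon G\to X'$ be a resolution of $\varphi$.
\begin{enumerate}
\item We have $p^*h=p'^*h$ for all $h\in z^\perp\subset H^2(X,\R)$.
\item $W=\Ind(\varphi)$ is the union of the rational curves with class in $\R_{>0}z$.
\item Every component of $W$, and every uniruled prime divisor on an HK manifold, is algebraically coisotropic with rationally connected leaves.
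\end{enumerate}
\end{Lem}

\begin{proof}
(1) The maps $p$ and $p'$ have the same exceptional divisors, and $p^*h-p'^*h$ is a combination of them. If $h$ lies in the common facet, this combination is $p'$-nef and its opposite is $p$-nef. It is therefore zero by the negativity lemma. The facet, $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$ together span $z^\perp$.

(2) A K\"ahler class $\omega'$ of $X'$ is negative on $z$. So a curve with class in $\R_{>0}z$ lies in $\Bm(\varphi^*\omega')$, which is contained in $W$ by \eqref{nuinv}.

For the converse we may take $p'$ to be a composition of blow-ups with smooth centres. Its fibres are then rationally chain connected. Let $x\in W$, $y\in p^{-1}(x)$ and $x'=p'(y)$. If $p$ contracted $p'^{-1}(x')$, then $\varphi^{-1}$ would be holomorphic at $x'$ with value $x$, which is impossible as $x\in W$. Hence $x$ lies on a curve $C$ which is the image of a rational curve contracted by $p'$. By (1), $C$ is orthogonal to $z^\perp$.

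(3) This is the argument of \cite{Wie} and \cite[Theorem 4.4]{AV15}. Let $V$ be the subvariety in question and $c$ its codimension. On a resolution of $V$, the form $\sigma$ descends to the base of the maximal rationally connected fibration. The kernel of $\sigma|_V$ has dimension at most $c$. So it suffices to show that the fibres have dimension at least $c$. This is clear for a uniruled divisor.

Let $V$ be a component of $W$ and $x\in V$ a very general point. Among the rational curves through $x$ with class in $\R_{>0}z$, choose one of least degree. It moves in a family of dimension at least $2n-2$ \cite{Ran}, and by (2) this family stays in $V$. Its members through $x$ depend on at least $(2n-1)-(2n-c)=c-1$ parameters. Every component of a degenerate member has class in $\R_{>0}z$, being orthogonal to the facet. By minimality and bend-and-break, only finitely many members pass through $x$ and a second given point. Hence the members through $x$ sweep out a subvariety of dimension at least $c$.
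\end{proof}

\subsection{Crossing walls along a half-line}\label{halfline}
Let $P\in\BK_X$. Choose a K\"ahler class $\omega$ such that no point of the half-line $\beta_t=P+t\omega$, $t>0$, lies on two walls. This only excludes countably many hyperplanes of classes $\omega$. The half-line lies in the interior of $\BK_X$. It meets the walls at a finite or infinite sequence $t_1>t_2>\cdots$ with no positive accumulation point. We obtain flops
\begin{equation}\label{sequence}
X=X_0\overset{\varphi_1}{\dra}X_1\overset{\varphi_2}{\dra}X_2\dra\cdots
\end{equation}
whose classes $z_j$ satisfy $q(z_j,\beta_t)<0$ for $0\leq t<t_j$. Put $W_j=\Ind(\varphi_j)$ and $f_j=\varphi_j\circ\dots\circ\varphi_1$. Define Zariski open sets by
\[
U_0=X,\qquad U_j=\{x\in U_{j-1}: f_{j-1}(x)\notin W_j\}.
\]
Then $f_j$ is an open embedding on $U_j$, and $X\setminus U_j$ has codimension at least two.

\begin{Prop}\label{union}
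We have $\Bm(P)=\bigcup_j(X\setminus U_j)$.
\end{Prop}

\begin{proof}
Each $\beta_t$ with $t>0$ is big, and nef on some $X_j$. If $x$ lies in every $U_j$, then $\nu(\beta_t,x)=0$ for all $t>0$ by \eqref{nuinv}, so $\nu(P,x)=0$. Suppose instead that $x\in U_{j-1}\setminus U_j$. By Lemma \ref{oneflop}, $f_{j-1}(x)$ lies on a curve on which $\beta_t$ is negative for $0<t<t_j$. Hence $\nu(P,x)\geq\nu(\beta_t,x)>0$.
\end{proof}

\begin{Lem}\label{finite}
The sequence \eqref{sequence} is finite if and only if $P$ is nef on some model. If it is infinite and $b_2\geq5$, then $X$ is projective and $P$ spans an irrational isotropic ray of $N^1(X)_\R$.
\end{Lem}

\begin{proof}
If the sequence is finite, $P$ is nef on its last term. Conversely, let $P$ be nef on a model with K\"ahler class $\omega'$. Then every $z_j^\perp$ separates $\omega$ from $\omega'$, and only finitely many walls do so.

Suppose that the sequence is infinite and $b_2\geq5$. By \eqref{bound}, a limit point $u$ of the vectors $z_j/\|z_j\|$ is an isotropic vector of $\Pic(X)_\R$. Since $t_j\to0$, we have $q(u,P)=0$. So $P$ is proportional to $u$.

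Assume that the ray of $P$ is rational. After rescaling, $P$ is integral and $\omega=P+\eta$ with $\eta$ isotropic. Put $m=q(P,\eta)>0$. Write $z_j=aP+b\eta+w$, with $w$ in the negative definite complement of $\langle P,\eta\rangle$ in $H^{1,1}(X,\R)$. Then $bm=q(z_j,P)\leq-1$, and $a>|b|$ because $q(z_j,\omega)>0$. The inequality
\[
-C_0\leq q(z_j)=-2a|b|m+q(w)
\]
now bounds $a$, $b$ and $w$. This leaves finitely many $z_j$, a contradiction.

Finally, if $X$ is not projective, $\Pic(X)$ is negative semi-definite \cite{Huy99}. Its real isotropic vectors then lie in its radical, which is a rational line or zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply the construction above to $P=P(\alpha)$. By Lemma \ref{zariski} and Proposition \ref{union},
\[
\Bm(\alpha)=\Supp N(\alpha)\cup\bigcup_j(X\setminus U_j).
\]
Together with Lemma \ref{finite}, this proves (4).

By Baire's theorem, a component $V$ of $\Bm(\alpha)$ is a component of $\Supp N(\alpha)$ or of some $X\setminus U_j$. In the first case it is a uniruled divisor. In the second, take $j$ minimal. Then $V$ meets $U_{j-1}$, and $f_{j-1}(V\cap U_{j-1})$ lies in a component $V'$ of $W_j$. The strict transform of $V'$ in $X$ is irreducible, contains $V$, and lies in $X\setminus U_j$. So it equals $V$. Now (2), and (1) for $\Bm$, follow from Lemma \ref{oneflop} and from $q(z_j,P)<0$. Item (1) for $\Bp$ follows from \eqref{plusminus}.

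It remains to prove (3). Let $\alpha$ be big and put $\alpha_\varepsilon=\alpha-\varepsilon\omega$. If a prime divisor $E$ lies in $\Bp(\alpha)$, it is a component of $N(\alpha_\varepsilon)$ for all small $\varepsilon$. Hence $q(P(\alpha),E)=\lim q(P(\alpha_\varepsilon),E)=0$. If it does not, write
\[
P(\alpha)=P(\alpha_\varepsilon)+\varepsilon\omega+\bigl(N(\alpha_\varepsilon)-N(\alpha)\bigr).
\]
The last term is effective and does not contain $E$, so $q(P(\alpha),E)>0$.

Let $V$ be a non-divisorial component of $\Bp(\alpha)$. Apply the proof of (2) to $\alpha_\varepsilon$ along a sequence $\varepsilon\to0$, with one very general K\"ahler class $\omega_1$ defining the half-lines. The segments from $P(\alpha_\varepsilon)$ to $\omega_1$ stay in a compact subset of $\mathscr C_X$. Therefore the same flop, of class $z$ say, is obtained for infinitely many $\varepsilon$. In the limit, $q(P(\alpha),z)\leq0$.
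\end{proof}

\section{Uniform Estimates for Flops}\label{S3}

In Sections \ref{S3}--\ref{S5} we fix a deformation class with $b_2\geq5$.

Let $\varphi\colon X\dra X'$ be a flop of class $z$. Put $\zeta=z/\sqrt{-q(z)}$ and $W=\Ind(\varphi)$. Let $G$ be the functorial resolution of the graph of $\varphi$ \cite[Theorem 3.45]{Kol}, with projections $p$ and $p'$. By Lemma \ref{oneflop}(1), there is a unique exceptional $\R$-divisor $E$ on $G$ with
\begin{equation}\label{defE}
p'^*x=p^*x+q(x,\zeta)E\qquad\text{for all }x\in H^2(X,\R).
\end{equation}
Taking $x$ K\"ahler on $X'$, we see that $E$ is non-zero, and effective by the negativity lemma. For $H\in z^\perp$ we also write $H$ for $p^*H=p'^*H$.

Fix Riemannian distances on $X$ and $X'$, both denoted by $d$. If $E=\sum e_kF_k$, put $|E|=\prod|s_k|^{e_k}$, where $s_k$ is a section defining $F_k$, measured with a smooth hermitian metric. We write $\lesssim$ for an inequality up to a constant factor.

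\begin{Def}
A number $L\geq1$ is an \emph{exponent} for $\varphi$ if, for $y,y_1,y_2\in G$,
\begin{gather}
d(p(y),W)^L\lesssim|E|(y),\label{L1}\\
\min\{d(p(y_1),W),\,d(p(y_1),p(y_2))\}^L\lesssim d(p'(y_1),p'(y_2)).\label{L2}
\end{gather}
\end{Def}

In both lines the left side vanishes wherever the right side does. So every flop has an exponent, by {\L}ojasiewicz's inequality and compactness. The notion does not depend on the metrics.

\begin{Prop}\label{uniform}
There are constants $0<\delta\leq\kappa<1$ and $L\geq1$, depending only on the deformation class, with the following property. For every flop between projective members, $L$ is an exponent, and for every $H\in z^\perp$ with $q(H)=1$ the polynomial
\[
\Phi(\tau)=\frac{(2H-\tau E)^{2n}}{(2H)^{2n}}
\]
satisfies $\Phi\geq\delta$ on $[0,1]$ and $\Phi\leq\kappa$ on $[\frac12,1]$.
\end{Prop}

The proof takes three lemmas. Let $\Omega_z$ be the period domain of the lattice $z^\perp$, which has signature $(3,b_2-4)$.

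\begin{Lem}\label{deform}
A flop $\varphi$ between projective members deforms to a family of bimeromorphic maps $\varphi_t\colon X_t\dra X'_t$, parametrized by an open set $S\subset\Omega_z$ and satisfying \eqref{defE}. The polynomial $\Phi$ depends neither on $H$ nor on $t$, and all the $\varphi_t$ have the same exponents.
\end{Lem}

\begin{proof}
Apply Theorem \ref{BLthm} to $\pi$ and $\pi'$. We get $\mathscr X\to\mathscr Y\leftarrow\mathscr X'$ over a small polydisc $S$, which the period map embeds in $\Omega_z$. After shrinking $S$, the space $\mathscr Y$ is covered by finitely many products $U\times S$. Also, both morphisms are local isomorphisms away from subsets of codimension at least two.

By Hartogs' theorem, the coordinate vector fields of $S$ therefore lift from $U\times S$ to its preimages in $\mathscr X$ and $\mathscr X'$. The morphisms are proper, so the flows of the lifted fields trivialize the whole diagram over $U\times S$. They also trivialize the graph. Its functorial resolution is thus a smooth proper family $\mathscr G\to S$ with fibres $G_t$, and $E$ extends to a divisor which is a product over each $U\times S$. The identity \eqref{defE} and the intersection numbers on $G_t$ are topological, so they persist in the family. The conditions \eqref{L1} and \eqref{L2} are local over $Y_t$, so they do not depend on $t$.

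It remains to vary $H$. Following Fujiki, note that $p_*(E^j)$ has type $(j,j)$ on every $X_t$. The polynomial $h\mapsto h^{2n-j}\cdot p_*(E^j)$ on $z^\perp$ is therefore invariant under rotations of the planes $\langle\operatorname{Re}\sigma_t,\operatorname{Im}\sigma_t\rangle$. These planes form an open set, so the rotations generate the identity component of $SO(z^\perp)$. This group is transitive on the vectors of square one.
\end{proof}

We take $S$ so small that $z$ is positive on the K\"ahler cone of $X_t$ and negative on that of $X'_t$.

\begin{Lem}\label{types}
Two flops between projective members whose classes lie in one $\Mon$-orbit have the same polynomial $\Phi$ and the same exponents.
\end{Lem}

\begin{proof}
Choose markings in which both classes equal $z$. Let $S_1,S_2\subset\Omega_z$ be the open sets of Lemma \ref{deform}. A finite index subgroup of the stabilizer of $z$ in $\Mon$ is a lattice in $SO^0(3,b_2-4)$. The stabilizer of a point of $\Omega_z$ in this Lie group is non-compact, because $b_2\geq5$. So the lattice acts ergodically on $\Omega_z$ \cite{Moo}, and after changing one marking we may assume $S_1\cap S_2\neq\emptyset$.

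At a very general point $t$ of the intersection the Picard group is $\Z z$. The only K\"ahler chambers are then the two halves of the positive cone. By the Torelli theorem, the two deformed flops have isomorphic marked sources and isomorphic marked targets. They differ by a bimeromorphic self-map acting trivially on $H^2$, which is an automorphism. Now apply Lemma \ref{deform}.
\end{proof}

\begin{Lem}\label{positive}
For every flop between projective members, $\Phi$ is strictly decreasing on $[0,1]$ and $\Phi(1)>0$.
\end{Lem}

\begin{proof}
\emph{Step 1: a deformation with two Lagrangian fibrations.}
Choose $H_0\in z^\perp\cap\mathscr C_X$ of square one. By Meyer's theorem $\Lambda$ is isotropic, so rational rays are dense in its real isotropic cone. Take a sequence of distinct primitive isotropic vectors $v\in\Lambda$ whose rays tend to that of $H_0-\zeta$. Then $m=q(v,z)\to\infty$. Let $N$ be the saturation of $\Z v+\Z z$.

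We claim that $\Delta\cap N=\{\pm z\}$ for large $m$. Let $w=xv+yz\in\Delta\cap N$. The rational number $y$ satisfies $q(z)y^2-2q(w,z)y+q(w)=0$, so $y'=q(z)y$ is an integer. As $v$ is primitive, $x'=q(z)x$ is an integer too. Now
\[
y'\bigl(2mx'+q(z)y'\bigr)=q(z)^2q(w)
\]
is non-zero and bounded by \eqref{bound}. Both factors on the left are therefore bounded. This forces $x'=0$ for large $m$, and proves the claim.

The period of $X$ is orthogonal to $H_0-\zeta$ and to $z$. So for $v$ far in the sequence, $S$ contains periods orthogonal to $N$. By Lemma \ref{deform} we may replace $\varphi$ by its deformation at a very general such period. Then $X$ and $X'$ are projective with Picard group $N$, and $z^\perp$ is the only wall. Let $H\in N_\R\cap z^\perp\cap\mathscr C_X$ have square one, and put
\[
\eta=H-\zeta,\qquad\xi=H+\zeta.
\]
The nef cone of $X$ is spanned by $\eta$ and $H$, and that of $X'$ by $H$ and $\xi$. The isotropic rays of $\eta$ and $\xi$ are rational. By Theorem \ref{SYZ} they define Lagrangian fibrations $\mu\colon X\to B$ and $\mu'\colon X'\to B'$.

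\emph{Step 2: monotonicity.} By \eqref{defE},
\begin{equation}\label{sum}
2H-\tau E=p^*(H-\tau\zeta)+p'^*(H+\tau\zeta).
\end{equation}
For $0<\tau<1$ this is the pull-back of an ample class on $X\times X'$. The divisor $E$ is non-zero and numerically trivial over the graph. By the negativity lemma, one of its components is not contracted by the map to $X\times X'$. Hence $E\cdot(2H-\tau E)^{2n-1}>0$, that is, $\Phi'(\tau)<0$.

\emph{Step 3: the two fibrations are transverse.}
By \eqref{sum}, $\Phi(1)>0$ if the rational map $\psi=(\mu,\mu'\circ\varphi)\colon X\dra B\times B'$ is generically finite. Suppose that it is not. Let $T$ be the closure of its image and $(b,b')\in T$ a general point. Let $F$ be a component of the fibre over $(b,b')$. It lies in the abelian variety $A=\mu^{-1}(b)$. Since both fibrations are Lagrangian, at a general point $x\in F$ the form $\sigma$ identifies $T_xF$ with
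\[
\mu^*T_b^*B\cap(\mu'\circ\varphi)^*T^*_{b'}B'=\mu^*\Theta.
\]
Here $\Theta\subset T_b^*B$ is the first projection of the conormal space of $T$ at $(b,b')$. It does not depend on $x$. The vector fields $\sigma^{-1}(\mu^*\theta)$, $\theta\in\Theta$, are holomorphic on $A$, hence translation invariant. So the closure of $F$ is a translate of a non-zero abelian subvariety $K\subset A$.

There are only countably many abelian subvarieties of $A$. Hence, for fixed general $b$, one and the same $K$ occurs for the general fibres of $\mu'\circ\varphi|_A$, and this rational map is $K$-invariant. It is defined by a linear system in a multiple of $\xi|_A$. The base locus of this system lies in $A\cap W$, which has codimension at least two in $A$. So its members are $K$-invariant divisors, and $\xi|_A$ is not ample. But $\xi|_A=(\xi+2\eta)|_A$, and $\xi+2\eta$ is ample on $X$. This is a contradiction.
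\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
The set $\Delta$ has finitely many $\Mon$-orbits. By Lemma \ref{types}, finitely many polynomials $\Phi$ occur, and one number $L$ is an exponent for all the flops. As $\Phi(0)=1$, Lemma \ref{positive} allows us to take $\delta=\min\Phi(1)$ and $\kappa=\max\Phi(\frac12)$.
\end{proof}

\section{Zariski Density of Flopping Loci}\label{S4}

\begin{Prop}\label{dense}
There is a constant $R$, depending only on the deformation class, with the following property. Let $\varphi_i\colon X_{i-1}\dra X_i$, $i\geq1$, be an infinite sequence of flops between projective members, with classes $z_i$ lying in one plane $\Pi\subset N^1(X_0)_\R$. Let $H_0,H_1,\ldots\in\Pi$ have square one, and assume that for all $i\geq1$
\[
H_{i-1}\text{ and }H_i\text{ are nef on }X_{i-1},\qquad q(H_i,z_i)=0,\qquad\lambda_i:=q(H_{i-1},H_i)\geq R.
\]
Then there is no non-empty Zariski open set $U\subset X_0$ whose successive images avoid all the loci $W_i=\Ind(\varphi_i)$.
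\end{Prop}

\begin{proof}
Let $\delta,\kappa,L$ be as in Proposition \ref{uniform}. Set
\[
c=\tfrac12\Bigl(\frac{\delta}{2n}\Bigr)^n,\qquad\varepsilon=\Bigl(\frac{2^{n-1}}{c}+1\Bigr)R^{-2},\qquad\tau=\sqrt{1-R^{-2}}.
\]
Fix $0<\theta\leq1$ with $\kappa':=\kappa(1+\theta/2)^{2n}<1$. Choose $R\geq2$ so large that
\begin{equation}\label{choiceR}
\frac{2}{R^2}\leq\frac{\delta}{2n},\qquad n4^{n-1}\varepsilon\leq c,\qquad\frac{2^{n-1}L}{cR}<1,\qquad\kappa'\bigl(1+n3^{n-1}\theta^{-n}\varepsilon\bigr)<1-\frac{n\varepsilon}{2}.
\end{equation}

Each computation below involves finitely many $X_i$, and takes place on a common resolution of them. By Lemma \ref{oneflop}(1), the pull-backs of $H_i$ from $X_{i-1}$ and from $X_i$ agree. We denote this nef class again by $H_i$. Let $\zeta_i$ and $E_i$ be attached to $\varphi_i$ as in Section \ref{S3}, and put $\tau_i=(1-\lambda_i^{-2})^{1/2}\geq\tau$. In the plane $\Pi$ we have
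\[
H_{i-1}=\lambda_i(H_i-\tau_i\zeta_i),\qquad H_{i+1}=\lambda_{i+1}(H_i+\tau_{i+1}\zeta_i).
\]
Let $a_i$ be the pull-back of $H_i-\tau\zeta_i$ from $X_{i-1}$. Let $b_i$ be the pull-back of $H_i+\tau\zeta_i$ from $X_i$. Then $a_i=(\tau/\tau_i)H_{i-1}/\lambda_i+(1-\tau/\tau_i)H_i$, and similarly for $b_i$. So both are nef, and since $1-\tau\leq R^{-2}$,
\begin{equation}\label{ab}
a_i\leq\frac{H_{i-1}}{\lambda_i}+\frac{H_i}{R^2},\qquad b_i\leq\frac{H_{i+1}}{\lambda_{i+1}}+\frac{H_i}{R^2},\qquad a_i+b_i=2H_i-\tau E_i\leq2H_i.
\end{equation}
The classes $2\lambda_iH_{i-1}-H_i$ and $2\lambda_iH_i-H_{i-1}$ lie in the positive cone of $X_{i-1}$. Hence
\begin{equation}\label{compare}
H_i\leq2\lambda_iH_{i-1},\qquad H_{i-1}\leq2\lambda_iH_i.
\end{equation}
We also record that, for nef classes $A,B$ with $A+B\leq kH_i$,
\begin{equation}\label{expand}
H_0^n(A+B)^n\leq H_0^nB^n+nk^{n-1}H_0^nAH_i^{n-1}.
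\end{equation}
We will follow the numbers $y_i=H_0^nH_i^n$. Note that $y_0=H_i^{2n}=c_X$.

\medskip
\emph{Step 1: growth.} We prove that for all $i\geq1$
\begin{equation}\label{growth}
y_i\geq c\lambda_i^ny_{i-1}.
\end{equation}
For $i=1$, compare the coefficients of $s^nt^n$ in $(sH_0+tH_1)^{2n}=y_0(s^2+2\lambda_1st+t^2)^n$. This gives $y_1\geq2^{-n}\lambda_1^ny_0$, which suffices.

Assume \eqref{growth} for $i$. By \eqref{compare},
\begin{equation}\label{mixed}
\lambda_i^{-1}H_0^nH_{i-1}H_i^{n-1}\leq2^{n-1}\lambda_i^{n-2}y_{i-1}\leq\frac{2^{n-1}}{cR^2}\,y_i.
\end{equation}
Proposition \ref{uniform} gives $(a_i+b_i)^{2n}\geq\delta\,2^{2n}y_0$, while $(a_i+b_i)^{2n-1}H_i\leq2^{2n-1}y_0$. By Siu's inequality \eqref{siu}, $a_i+b_i\geq(\delta/n)H_i$. Together with \eqref{ab}, \eqref{compare} and \eqref{choiceR}, this yields
\[
\frac{\delta}{2n}H_i\leq\frac{H_{i-1}}{\lambda_i}+\frac{H_{i+1}}{\lambda_{i+1}}\leq4H_i.
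\]
Now \eqref{expand} and \eqref{mixed} give
\[
2c\,y_i\leq\lambda_{i+1}^{-n}y_{i+1}+n4^{n-1}\varepsilon y_i\leq\lambda_{i+1}^{-n}y_{i+1}+c\,y_i.
\]
This completes the induction. From \eqref{ab} and \eqref{mixed} we also get, for all $i\geq1$,
\begin{equation}\label{small}
H_0^na_iH_i^{n-1}\leq\varepsilon y_i.
\end{equation}

\medskip
\emph{Step 2: an upper bound for $H_0^nb_i^n$.}
Put $M=a_i+\theta H_i$. This nef class is pulled back from $X_{i-1}$, so
\[
M^{2n}=y_0\bigl((1+\theta)^2-\tau^2\bigr)^n\geq(2\theta)^ny_0.
\]
We have $M+b_i=(1+\theta/2)(2H_i-\tau'E_i)$, where $\tau'=\tau/(1+\theta/2)$ lies in $[\frac12,1]$. By Proposition \ref{uniform},
\[
\binom{2n}{n}M^nb_i^n\leq(M+b_i)^{2n}\leq\kappa'2^{2n}y_0.
\]
Finally, $H_0^nM^n\leq(\theta^n+n3^{n-1}\varepsilon)y_i$ by \eqref{expand} and \eqref{small}. Substituting these three bounds into \eqref{rkt}, we obtain
\begin{equation}\label{upper}
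H_0^nb_i^n\leq\kappa'\bigl(1+n3^{n-1}\theta^{-n}\varepsilon\bigr)\,2^ny_i.
\end{equation}

\medskip
\emph{Step 3: an upper bound for $E_i$, if $U$ exists.}
After shrinking $U$, we may assume that its complement is a hypersurface $Z\subset X_0$, defined by a section $s$. Let $f_i\colon U\to X_i$ be the induced open embedding and put $Z_i=X_i\setminus f_i(U)$. Then $W_i\subset Z_{i-1}$. In this step the implied constants may depend on $i$, but not on $x\in U$.

Let $G_i$ be the resolution attached to $\varphi_i$. Take $g_1\in G_i$ above $f_i(x)$, and $g_2\in G_i$ above any point of $Z_i$. Then $p(g_2)\in Z_{i-1}$, because $\varphi_i$ maps $f_{i-1}(U)$ into $f_i(U)$. Both distances on the left of \eqref{L2} are therefore at least $d(f_{i-1}(x),Z_{i-1})$. Hence
\[
d(f_{i-1}(x),Z_{i-1})^L\lesssim d(f_i(x),Z_i).
\]
Iterating, and then using \eqref{L1}, we find
\[
|s(x)|^{L^i}\lesssim d(x,Z)^{L^i}\lesssim d(f_{i-1}(x),Z_{i-1})^L\leq d(f_{i-1}(x),W_i)^L\lesssim|E_i|(g_1).
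\]
Comparing orders of vanishing on a common resolution shows that $L^iZ-E_i$ is effective, where $Z$ denotes the total transform. As $H_0$ is big, $Z\leq mH_0$ for some $m$. Thus
\begin{equation}\label{Ebound}
E_i\leq mL^iH_0,\qquad\text{with $m$ independent of $i$.}
\end{equation}

\medskip
\emph{Step 4: a lower bound for $H_0^nb_i^n$, if $U$ exists.}
By \eqref{ab} and \eqref{Ebound}, $2H_i-b_i\leq a_i+mL^iH_0$, and the right side is nef. Using $b_i\leq2H_i$ and \eqref{small}, we get
\begin{align*}
2^ny_i-H_0^nb_i^n&=H_0^n\,(2H_i-b_i)\sum_{j=0}^{n-1}(2H_i)^jb_i^{n-1-j}\\
&\leq n2^{n-1}\bigl(\varepsilon y_i+mL^iH_0^{n+1}H_i^{n-1}\bigr).
\end{align*}
By \eqref{compare} and \eqref{growth},
\[
L^iH_0^{n+1}H_i^{n-1}\leq L^iy_0\prod_{j=1}^i(2\lambda_j)^{n-1}\leq\Bigl(\frac{2^{n-1}L}{cR}\Bigr)^iy_i=o(y_i).
\]
Therefore $H_0^nb_i^n\geq(1-n\varepsilon/2-o(1))\,2^ny_i$ as $i\to\infty$. By the last condition in \eqref{choiceR}, this contradicts \eqref{upper}.
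\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $d_0=C_0^2R^2$. The first case is Theorem \ref{A}(4). In the second case, apply Subsection \ref{halfline} to $P(D)$ and an ample class. The sequence \eqref{sequence} is infinite by Lemma \ref{finite}. Let $H_j\in N^1(X)_\R\cap\mathscr C_X$ be the vector of square one orthogonal to $z_j$. The vectors $z_j,z_{j+1}$ span a sublattice of finite index in $\Pic(X)$, so
\[
q(H_j,H_{j+1})^2-1=\frac{q(z_j,z_{j+1})^2-q(z_j)q(z_{j+1})}{q(z_j)q(z_{j+1})}\geq\frac{|\disc\Pic(X)|}{C_0^2}\geq R^2.
\]
Proposition \ref{dense} applies to the sequence starting from $X_1$. It shows that $\bigcap_jU_j$ contains no non-empty Zariski open set. By Proposition \ref{union} and Lemma \ref{zariski}, $\Bm(D)$ is Zariski dense. Being a countable union of proper subvarieties, it is not all of $X$.
\end{proof}

\section{Counterexamples in Every Picard Number}\label{S5}

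We need a plane with infinitely many walls, which are far apart and not divisorial. We arrange that they all come from one monodromy orbit.

\begin{Lem}\label{lattice}
Let $z\in\Delta$. There are a primitive sublattice $N\subset\Lambda$ of signature $(1,1)$ containing $z$, and an element $\gamma\in\Mon$ preserving $N$, such that $\gamma|_N$ has determinant one and trace $t$ with $|t|\geq2R$, and
\[
\Delta\cap N=\{\pm\gamma^iz: i\in\Z\}.
\]
\end{Lem}

\begin{proof}
Choose a rational subspace $V\ni z$ of signature $(3,2)$. Its discriminant is positive. By Meyer's theorem the indefinite quaternary space $z^\perp\cap V$ represents every non-zero rational number. Choose $v$ in it with $q(v)=\disc V$. Then $Q=v^\perp\cap V$ contains $z$, and has signature $(2,2)$ and square discriminant. So $(Q,q/q(z))$ has a diagonal form $\langle1,-a,-b,ab\rangle$ with first basis vector $z$. We identify it with an indefinite quaternion algebra with its reduced norm, in such a way that $z=1$.

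Let $\mathscr O\subset Q$ be an order. Its units of norm one act isometrically on $\Lambda_\Q$, by left multiplication on $Q$ and trivially on $Q^\perp$. A subgroup of finite index preserves $\Lambda$ and acts through $\Mon$. This subgroup is a lattice in $\mathrm{SL}_2(\R)$, so it contains two hyperbolic elements $g,h$ which do not commute. Put $\gamma=gh^j$ and $t=\operatorname{tr}\gamma$. In a basis diagonalizing $h$, some diagonal entry of $g$ is non-zero. After possibly replacing $h$ by $h^{-1}$, we thus have $|t|\to\infty$ as $j\to\infty$. Let $N=\Lambda\cap(\Q+\Q\gamma)$. On this plane
\[
q(x+y\gamma)=q(z)(x^2+txy+y^2),
\]
which has signature $(1,1)$ once $|t|>2$.

We claim that $kN\subset\Z+\Z\gamma$ for a positive integer $k$ independent of $j$. Suppose that $x+y\gamma\in\mathscr O$ with $x,y\in\Q$. Its commutator with $h$ is $y(gh-hg)h^j$, so $y(gh-hg)\in\mathscr O$. Since $gh\neq hg$, this bounds the denominator of $y$. It then bounds that of $x$, because $\mathscr O\cap\Q=\Z$. The claim follows, as $\Lambda\cap Q$ is commensurable with $\mathscr O$.

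Let $w\in\Delta\cap N$. For the rest of the argument we may replace $\gamma$ by $-\gamma$, so assume $t>2$. The cones spanned by $\gamma^i$ and $\gamma^{i+1}$, together with their opposites, cover the vectors of positive norm in $N_\R$. After multiplying $w$ by some $\pm\gamma^i$, we have $kw=x+y\gamma$ with integers $x,y\geq0$. If both are positive, then
\[
t+2\leq x^2+txy+y^2=k^2q(w)/q(z)\leq k^2C_0,
\]
which is false for large $j$. So $w$ is proportional to some $\gamma^iz$. Both vectors are primitive, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If (2) holds, every positive part is nef, and $\Bm(\alpha)=\Supp N(\alpha)$ is closed. Suppose that (2) fails. Then some member has a model with a different K\"ahler cone, so there is $z\in\Delta\setminus\Ddiv$. It remains to construct the examples.

Take $N$ and $\gamma$ from Lemma \ref{lattice}. Put $\Pi=N_\R$ and $T=N^\perp\subset\Lambda$. The lattice $T$ has signature $(2,b_2-4)$. So the hyperplanes $u^\perp$, with $u\in T^\vee$ and $-C_0\leq q(u)<0$, are locally finite in the period domain of $T$. For each $2\leq\rho\leq b_2-2$, the periods of Picard number $\rho$ are dense in that domain: take a very general period orthogonal to a rational negative definite subspace of $T_\Q$ of dimension $\rho-2$. Choose such a period outside all the hyperplanes $u^\perp$. Let $X$ be a marked manifold with this period. It is projective, since $N\subset\Pic(X)$.

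We check that the only walls meeting $\Pi\cap\mathscr C_X$ are the $(\gamma^iz)^\perp$. Let $w^\perp$ be such a wall, and write $w=w_1+u$ with $w_1\in\Pi$ and $u\in T^\vee$. Then $q(w_1)\leq0$, because $w_1$ is orthogonal to a positive vector of $\Pi$. If $u\neq0$, then $-C_0\leq q(w)\leq q(u)<0$ and $u$ is of type $(1,1)$, contrary to the choice of the period. So $w\in\Delta\cap N$.

In particular, $\Pi\cap\mathscr C_X$ meets no divisorial wall. After changing the marking by a Hodge monodromy operator, we may assume that it lies in $\BK_X$. After replacing $X$ by a model, we may assume that it contains an ample class $\omega$. Let $D$ span one of its two boundary rays; then $D\in\overline{\mathrm{Mov}(X)}$. The half-line $D+\R_{>0}\,\omega$ crosses infinitely many walls, one at a time, and their classes lie in $\Pi$. The vectors of square one in $\Pi$ on two consecutive walls have product
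\[
|q(z,\gamma z)/q(z)|=|t|/2\geq R.
\]
By Propositions \ref{union} and \ref{dense}, $\Bm(D)$ is a Zariski dense countable union of subvarieties of codimension at least two. In particular (1) fails.
\end{proof}

\section{Examples}\label{S6}

\subsection{The known deformation classes}
All known classes have $b_2\geq7$. Non-divisorial walls exist in type $\mathrm{K3}^{[n]}$ for $n\geq2$ \cite{BM}, and in type $\mathrm{Kum}_n$ for $n\geq2$ \cite{Yos}. They exist in type OG6 by \cite[Lemma 6.6]{MR}, and in type OG10 by \cite[Propositions 3.1 and 5.4]{MO}. So $\Delta\neq\Ddiv$ in all these cases, and the proof of Theorem \ref{B} gives the Corollary.

\subsection{Varieties of lines on cubic fourfolds}
For $k\geq0$ put $e=3k^2+3k+2$. Let $F_k$ be the variety of lines on a very general special cubic fourfold of discriminant $6e$ \cite{Has}. Its Picard lattice has an orthogonal basis $g,v$ with $q(g)=6$ and $q(v)=-2e$, where the Pl\"ucker class $g$ has divisibility two. In type $\mathrm{K3}^{[2]}$, the set $\Ddiv$ consists of the vectors of square $-2$. The rest of $\Delta$ consists of those of square $-10$ and divisibility two \cite{BM,Mon}.

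Since $e\equiv2\pmod3$, the form $6x^2-2ey^2$ represents neither $-2$ nor, non-trivially, $0$. On the other hand, $(2k+1)g+2v$ has square $-10$ and divisibility two. A finite index subgroup of the infinite group $O(\Pic(F_k))$ preserves divisibility. So the pseudo-effective and movable cones of $F_k$ coincide, and walls accumulate at both boundary rays. These rays are spanned by
\[
D_\pm=\sqrt e\,g\pm\sqrt3\,v.
\]
The fourfold $F_0$ is that of Hassett and Tschinkel. There $\Bm(D_\pm)$ is a union of three surfaces \cite{DRO}. In contrast, $|\disc\Pic(F_k)|=12e$ tends to infinity with $k$. By Theorems \ref{C} and \ref{A}, for all large $k$ each of $\Bm(D_+)$ and $\Bm(D_-)$ is a Zariski dense union of countably many rational Lagrangian surfaces.

\section{Final Remarks and a Question}\label{S7}

\subsection{Voisin's filtration}
For a projective HK manifold $X$, let $S_i\CH_0(X)$ be the subgroup generated by the points whose orbit under rational equivalence has dimension at least $i$ \cite{Voi}. Question 2 of \cite{DRO} asks whether this filtration is a birational invariant. Li and Zhang proved this for moduli spaces of stable objects on K3 surfaces \cite[Corollary 3.3]{LZ}. A comparison of discrepancies settles the general case.

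\begin{Prop}
For a birational map $f\colon X\dra X'$ of projective HK manifolds, the isomorphism $f_*\colon\CH_0(X)\to\CH_0(X')$ preserves the filtration $S_\bullet$.
\end{Prop}

\begin{proof}
Let $V\subsetneq X$ be a subvariety of codimension $c$ whose points are all rationally equivalent to a point $x$. Choose a resolution $p\colon G\to X$, $p'\colon G\to X'$ of $f$ containing the divisor $F$ obtained by blowing up the generic point of $V$. The form $p^*\sigma^n$ vanishes to order $c-1$ along $F$. It is also the pull-back of a volume form on $X'$. So it vanishes to order at least $c'-1$, where $c'$ is the codimension of $V'=p'(F)$. Thus $\dim V'\geq\dim V$. The maps $p_*$ and $p'_*$ are isomorphisms on $\CH_0$, so every point of $V'$ has class $f_*[x]$. Hence $f_*S_i\CH_0(X)\subset S_i\CH_0(X')$. The same argument applies to $f^{-1}$.
\end{proof}

\subsection{Closed or dense?}
Theorem \ref{B} decides closedness for a deformation class as a whole. For an individual manifold, Theorem \ref{C} decides it only in Picard number two and large discriminant, and we have not computed $d_0$. The fourfold $F_0$ shows that the criterion of Theorem \ref{C} fails without a hypothesis on the discriminant. It does not rule out the following weaker statement, which we have not been able to decide.

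\begin{Ques*}
Is the restricted base locus of a pseudo-effective class on an HK manifold always either Zariski closed or Zariski dense?
\end{Ques*}

\end{document}
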